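\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, mathptmx, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

\title{Boundedness of semistable sheaves via lines through a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Langer's boundedness theorem for semistable sheaves, including its version for pure sheaves in mixed characteristic. After a finite projection to a projective space, one computation on the blow up of a point bounds the splitting type of the sheaf on a line. This replaces both Bogomolov's inequality and the restriction theorems of the earlier proofs.
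\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of any characteristic, a smooth projective $k$-variety $X$ and an ample divisor $H$ on it. A collection of coherent sheaves on $X$ is \emph{bounded} if all its members occur, up to isomorphism, in one flat family whose base is of finite type over $k$. Moduli spaces of semistable sheaves are of finite type because of the following result.

\begin{theorem}\label{main}
Slope $H$-semistable torsion free sheaves on $X$ with a given Hilbert polynomial form a bounded family. In particular, so do those with given rank and Chern classes.
\end{theorem}

In characteristic zero the theorem is due to M. Maruyama, following work of Kleiman, Takemoto, Gieseker and others (see \cite{HL} and \cite{Ma} for the history). His proof rests on the Grauert--M\"ulich theorem, which fails in positive characteristic. The general case was settled by A. Langer, who gave two proofs. The first one \cite{La1}, of which \cite{GSSW} is an exposition, uses Frobenius pullbacks to establish a restriction theorem and Bogomolov's inequality by a simultaneous induction. The second one \cite{La2} is the simplest that we know of. It proves Bogomolov's inequality on $\PP^n$ by inductions on the dimension and on the rank, using semistability for nef polarizations, wall crossing, the Hodge index theorem and openness of semistability. Elementary transformations then give a restriction theorem for hyperplanes, first for stable sheaves and then, through Jordan--H\"older and Harder--Narasimhan filtrations, for all torsion free sheaves. Two classical reductions finish the proof.

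In this note we keep the two classical reductions and replace everything that precedes them by one direct computation (Theorem \ref{line}). The blow up of a point of $\PP^n$ is a $\PP^1$-bundle, and a torsion free sheaf $E$ splits on its generic fiber as $\bigoplus\cO(b_i)$. So on the blow up $E$ has a filtration with quotients of \emph{rank one}, and the only positivity that we need is that a subscheme of codimension two defines an effective cycle. For semistable $E$ the outcome is
$$\sum_{i<j}(b_i-b_j)^2\le \Delta(E),$$
where $\Delta(E)$ is the discriminant. Thus we pass from $\PP^n$ to a line in a single step, and never have to study stability on a linear subspace of intermediate dimension. We obtain the theorem in the full generality of \cite[Theorem 4.4]{La1} and \cite[Theorem 3.11]{La2}, that is, for pure sheaves over a noetherian base and with inequalities on the numerical invariants (see Theorem \ref{boundedness}).

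The closest earlier argument is the proof of \cite[Theorem 3.1]{La1}, from which we take the idea of computing the discriminant from a filtration defined on the generic fiber of a blow up. There, as in \cite{La2}, one blows up the base locus of a pencil and needs Bogomolov's inequality in higher rank. On $\PP^2$ the two blow ups coincide, and the inequality displayed above is a case of Langer's theorem. What is new here is the use of lines through a point in every dimension, together with rank one quotients. Splitting types of stable rank two bundles in positive characteristic were studied earlier by H. Lange \cite{Lg} and L. Ein \cite{Ei}.

The ideas behind the two reductions are not ours, but we prove both in full. The passage from a line to a regularity bound (Proposition \ref{regularity}) follows D. Mumford \cite[Lecture 14]{Mu}, S. Kleiman \cite{Kl} and Maruyama \cite{Ma}; see \cite{EF} and \cite{BR} for versions for bundles and reflexive sheaves. The projection to $\PP^d$ (Lemma \ref{projection}) is the method of C. Simpson \cite{Si} and J. Le Potier.

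\section{Preliminaries}

All sheaves are coherent. Projective spaces are taken over an algebraically closed field $k$, and none of the bounds below depends on $k$.

\subsection{Slopes and Hilbert polynomials}

For a nonzero torsion free sheaf $E$ on a smooth polarized variety $(X,H)$ of dimension $n\ge1$ we write $\deg E=c_1(E)H^{n-1}$ and $\mu(E)=\deg E/\rk E$. The slopes of nonzero subsheaves of $E$ attain a maximum $\mu_{\max}(E)$, and $E$ is \emph{slope semistable} if $\mu_{\max}(E)=\mu(E)$. A subsheaf of maximal slope is semistable. If $Q$ is a quotient of a finite direct sum of semistable sheaves of slopes $\ge\nu$, then $\deg Q\ge\nu\rk Q$, as one sees by filtering $Q$ by the images of the partial sums.

For a sheaf $E$ of dimension $d$ on $\PP^N$ we define integers $a_i(E)$ by
$$\chi(E(t))=\sum_{i=0}^d a_i(E)\binom{t+d-i}{d-i}.$$
If $E$ is pure and $d\ge1$, we put $\hat\mu(E)=a_1(E)/a_0(E)+(d+1)/2$ and let $\hat\mu_{\max}(E)$ be the largest value of $\hat\mu$ on nonzero subsheaves of $E$. If $H$ is very ample and $E$ is torsion free on $X$, the Riemann--Roch theorem gives
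\begin{equation}\label{slopes}
\hat\mu(E)=\mu(E)/H^n+\hat\mu(\cO_X).
\end{equation}
On $\PP^n$ we treat Chern classes as numbers. For a torsion free sheaf $E$ on $\PP^n$ we have
\begin{equation}\label{coefficients}
a_0(E)=\rk E,\qquad a_1(E)=\deg E,\qquad a_2(E)=\ch_2(E)+\tfrac12\deg E\quad(\text{if }n\ge2).
\end{equation}
By additivity it suffices to check this for $\cO(c)$, where the three numbers are $1$, $c$ and $c(c+1)/2$.

\subsection{Hyperplane sections and regularity}

A sheaf $E$ on a projective space is \emph{$m$-regular} if $H^i(E(m-i))=0$ for all $i>0$. In that case, for every $t\ge m$, the sheaf $E$ is $t$-regular, $E(t)$ is globally generated, and the map $H^0(E(t))\otimes H^0(\cO(1))\to H^0(E(t+1))$ is surjective (see \cite[Lecture 14]{Mu} or \cite[Lemma 1.7.2]{HL}).

The restriction of a torsion free (respectively, reflexive) sheaf on $\PP^n$ to a general hyperplane is torsion free (respectively, reflexive); see \cite[Lemma 1.1.12 and Corollary 1.1.14]{HL}. We also need the following standard lemma, whose second part is Mumford's.

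\begin{lemma}\label{hyperplane}
Let $E$ be a torsion free sheaf on $\PP^n$, $n\ge2$, and let $D$ be a hyperplane.
\begin{enumerate}
\item The inequality $h^i(E(t))\le\sum_{j\le t}h^i(E_D(j))$ holds for $i=0$. If $E$ is reflexive, it also holds for $i=1$.
\item If $E_D$ is $m$-regular, then $H^i(E(m))=0$ for $i\ge2$, and $E$ is $\big(m+1+h^1(E(m))\big)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the exact sequences $0\to E(t-1)\to E(t)\to E_D(t)\to0$. They reduce (1) to the vanishing of $H^i(E(t))$ for $t\ll0$. For $i=0$ this holds as soon as $t<-\mu_{\max}(E)$. If $E$ is reflexive, then by dualizing a presentation of $E^*$ we embed $E$ in a direct sum $A$ of line bundles with $A/E$ torsion free. Since $H^1(A(t))=0$, the group $H^1(E(t))$ is a quotient of $H^0((A/E)(t))$, which vanishes for $t\ll0$.

In (2), the map $H^i(E(t))\to H^i(E(t+1))$ is injective for $i\ge2$ and $t\ge m-i$, so these groups are zero by Serre's vanishing theorem. For $t\ge m$ we have an exact sequence
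$$H^0(E(t+1))\xrightarrow{\ \rho_t\ }H^0(E_D(t+1))\to H^1(E(t))\to H^1(E(t+1))\to0.$$
If $h^1(E(t))=h^1(E(t+1))$, then $\rho_t$ is surjective. By regularity of $E_D$, so is $\rho_s$ for every $s\ge t$. Then $h^1(E(s))$ is constant for $s\ge t$, and hence zero. So from $t=m$ on, $h^1(E(t))$ strictly decreases until it vanishes, and it is zero for $t=m+h^1(E(m))$.
\end{proof}

\section{Boundedness of semistable sheaves}

\subsection{Bounding the splitting type}

The following theorem is the heart of the proof.

\begin{theorem}\label{line}
Let $E$ be a torsion free sheaf of rank $r$ on $\PP^n$, $n\ge2$. Let $\mu_1,\dots,\mu_r$ be real numbers with sum $\deg E$, such that every subsheaf of $E$ of rank $i$ has degree at most $\mu_1+\dots+\mu_i$. Then there is a line $L$, along which $E$ is locally free, such that $E_L\simeq\bigoplus\cO_L(b_i)$ with $b_1\ge\dots\ge b_r$ and
$$\sum_{i=1}^r(b_i-\mu_i)^2\le\sum_{i=1}^r\mu_i^2-2\ch_2(E).$$
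\end{theorem}

\begin{proof}
Choose a point $x$ at which $E$ is locally free. Let $q:Y\to\PP^n$ be the blow up of $x$ and let $p:Y\to\PP^{n-1}$ be the $\PP^1$-bundle whose fibers are the lines through $x$. By the choice of $x$, the sheaf $q^*E$ is torsion free, $q_*q^*E=E$ and $\ch(q^*E)=q^*\ch(E)$. The classes $h$ of $q^*\cO(1)$ and $f$ of $p^*\cO(1)$ form a basis of $\Pic Y$, and both restrict to the hyperplane class on $\PP^n\setminus\{x\}$. Since $f^{n-2}$ and $f^{n-1}$ are the classes of the strict transforms of a plane and of a line through $x$, we have
$$h^2f^{n-2}=1,\qquad hf^{n-1}=1,\qquad f^n=0.$$

The generic fiber of $p$ is the projective line over $k(\PP^{n-1})$, so on it $q^*E$ splits as $\bigoplus\cO(b_i)$ with $b_1\ge\dots\ge b_r$. This splitting extends to $p^{-1}(U)$ for some nonempty open $U\subset\PP^{n-1}$. We take for $L$ the line given by any closed point of $U$.

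Let $F_i\subset q^*E$ be the saturated subsheaf that agrees over $U$ with the sum of the first $i$ summands. The quotient $F_i/F_{i-1}$ is torsion free of rank one, and has degree $b_i$ on a general fiber of $p$. Therefore
$$F_i/F_{i-1}\simeq I_{Z_i}\otimes\cO_Y(D_i),\qquad D_i=b_ih+(d_i-b_i)f,$$
for an integer $d_i$ and a subscheme $Z_i\subset Y$ of codimension at least two. We have $\ch_2(F_i/F_{i-1})=\frac12D_i^2-[Z_i]$, where $[Z_i]$ is the effective, possibly zero, codimension two cycle of $Z_i$ (see \cite[Example 15.2.16]{Fu}). As $f$ is base point free, $[Z_i]f^{n-2}\ge0$. Summing over $i$ we get
\begin{equation}\label{first}
2\ch_2(E)=2\ch_2(q^*E)f^{n-2}\le\sum_iD_i^2f^{n-2}=\sum_i(2b_id_i-b_i^2).
\end{equation}

Restricting to $\PP^n\setminus\{x\}$, we see that the rank $i$ subsheaf $q_*F_i\subset E$ has degree $d_1+\dots+d_i$. So the numbers $s_i=\sum_{j\le i}(\mu_j-d_j)$ are non-negative and $s_r=0$. Summation by parts gives
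$$\sum_ib_i(\mu_i-d_i)=\sum_{i<r}(b_i-b_{i+1})s_i\ge0.$$
Hence we may replace $d_i$ by $\mu_i$ in the upper bound \eqref{first}, and we obtain
$$2\ch_2(E)\le\sum_i(2b_i\mu_i-b_i^2)=\sum_i\mu_i^2-\sum_i(b_i-\mu_i)^2,$$
as required.
\end{proof}

\begin{remark}
If $E$ is slope semistable, we can take $\mu_i=\mu(E)$ for all $i$. After multiplication by $r$ the inequality reads
$$\sum_{i<j}(b_i-b_j)^2\le 2rc_2(E)-(r-1)c_1(E)^2=\Delta(E).$$
So Bogomolov's inequality $\Delta(E)\ge0$ on $\PP^n$ \cite[Theorem 3.4]{La2} comes out as a by-product. We will not use it.
\end{remark}

We say that a torsion free sheaf $E$ on $\PP^n$ has \emph{type $\le b$} if there is a line $L$, along which $E$ is locally free, such that $E_L$ is a direct sum of line bundles of degrees $\le b$.

\begin{corollary}\label{type}
Fix integers $r\ge1$, $a_1$, $a_2$ and a real number $\nu$. Then there is an integer $b$ with the following property. If $E$ is a torsion free sheaf on $\PP^n$ of rank $r$ and degree $a_1$, with $\mu_{\max}(E)\le\nu$ and, in case $n\ge2$, with $a_2(E)\ge a_2$, then $E$ has type $\le b$.
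\end{corollary}

\begin{proof}
For $n=1$ any $b\ge\nu$ will do. For $n\ge2$ we apply Theorem \ref{line} with $\mu_1=\dots=\mu_{r-1}=\nu$ and $\mu_r=a_1-(r-1)\nu$. By \eqref{coefficients} it gives $(b_1-\mu_1)^2\le\sum\mu_i^2+a_1-2a_2$.
\end{proof}

\subsection{Bounding the regularity}

Stability plays no role in this subsection.

\begin{proposition}\label{regularity}
Fix integers $n,r\ge1$ and $b,a_1,\dots,a_n$. Consider the torsion free sheaves $E$ on $\PP^n$ of rank $r$, degree $a_1$ and type $\le b$ that satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] $a_i(E)\ge a_i$ for $2\le i\le n$;
\item[(ii)] $n\ge3$, $E$ is reflexive and $a_2(E)\ge a_2$.
\end{enumerate}
Then their regularity is bounded from above and their Hilbert polynomials lie in a finite set. The bound and the set depend only on the fixed integers.
\end{proposition}

\begin{proof}
The lines $L$ along which $E$ is locally free and for which $H^0(E_L(-b-1))=0$ form a nonempty open subset of the Grassmannian. If $n\ge2$, a general hyperplane $D$ contains such a line, because the variety of pairs $L\subset D$ is irreducible. So $E_D$ is torsion free of type $\le b$, and it is reflexive if $E$ is. Moreover, $a_i(E_D)=a_i(E)$ for $i<n$. By Lemma \ref{hyperplane}(1) and induction on $n$, starting from the obvious case $n=1$, every torsion free sheaf of rank $r$ and type $\le b$ satisfies
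\begin{equation}\label{sections}
h^0(E(t))\le r\,h^0(\cO_{\PP^n}(t+b))\quad\text{for all }t.
\end{equation}
The Hilbert polynomial of an $m$-regular sheaf is determined by the numbers $h^0(E(t))$ for $m\le t\le m+n$. In view of \eqref{sections}, it is therefore enough to bound the regularity.

We do this by induction on $n$. For $n=1$ all summands of $E$ have degree at least $a_1-(r-1)b$, which gives the bound. Let $n\ge2$. The sheaf $E_D$ again satisfies (i) or (ii), so it is $m$-regular for some $m\ge0$ depending only on the fixed integers. By Lemma \ref{hyperplane}(2) it remains to bound $h^1(E(m))$.

In case (i) the same lemma gives $h^1(E(m))=h^0(E(m))-\chi(E(m))$. Here $h^0(E(m))$ is bounded from above by \eqref{sections}, and $\chi(E(m))$ is bounded from below by (i), since $m\ge0$.

In case (ii) we restrict $E$ successively to $n-2$ general hyperplanes. We get a reflexive, hence locally free, sheaf $V$ on $\PP^2$, to which case (i) applies. The dual $V^*$ has type $\le(r-1)b-a_1$, and by Serre duality its Hilbert polynomial $\chi(V^*(t))=\chi(V(-t-3))$ lies in a finite set. So case (i) bounds the regularity of both $V$ and $V^*$. Since $h^1(V(j))=h^1(V^*(-j-3))$, this number vanishes for $j$ outside a fixed finite interval. Inside the interval,
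$$h^1(V(j))=h^0(V(j))+h^0(V^*(-j-3))-\chi(V(j))$$
is bounded, by \eqref{sections} for $V$ and $V^*$. Finally, $n-2$ applications of Lemma \ref{hyperplane}(1) give
$$h^1(E(m))\le\sum_{j\le m}\binom{m-j+n-3}{n-3}h^1(V(j)),$$
and so $h^1(E(m))$ is bounded.
\end{proof}

\subsection{Linear projections}

A pure sheaf $E$ satisfies \emph{Serre's condition $S_2$} if $\operatorname{depth}E_z\ge\min(2,\dim E_z)$ at every point $z$ of its support.

\begin{lemma}\label{projection}
Let $E$ be a pure sheaf of dimension $d\ge1$ on $\PP^N$ with $a_0(E)=r$. Then there is a torsion free sheaf $F$ of rank $r$ on $\PP^d$ such that $h^i(F(t))=h^i(E(t))$ for all $i$ and $t$, and
$$\hat\mu_{\max}(F)\le\hat\mu_{\max}(E)+r-1.$$
If $E$ satisfies $S_2$, then $F$ is reflexive.
\end{lemma}

\begin{proof}
Let $Z$ be the scheme-theoretic support of $E$. Choose coordinates $x_0,\dots,x_N$ so that $x_0,\dots,x_d$ have no common zero on $Z$. These $d+1$ forms define a finite morphism $\pi:Z\to\PP^d$ with $\pi^*\cO(1)=\cO_Z(1)$, and we set $F=\pi_*E$. Then $F(t)$ and $E(t)$ have the same cohomology. All associated points of $E$ lie over the generic point of $\PP^d$, so $F$ is torsion free, and its rank is $a_0(F)=r$. For $y\in\PP^d$, the depth of $F_y$ is the minimum of the depths of $E_z$ for $z\in\pi^{-1}(y)$. For such $z$ we have $\dim E_z=\dim\cO_{\PP^d,y}$, since $Z$ is equidimensional. So if $E$ satisfies $S_2$ then so does $F$, and a torsion free $S_2$ sheaf on a normal variety is reflexive \cite[Proposition 1.3]{Ha}.

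Multiplication by $x_l$ on $E$ gives maps $x_l:F(-1)\to F$ for $0\le l\le N$. Let $G_0\subset F$ be a subsheaf of maximal slope and define
$$G_{j+1}=G_j+\sum_l x_l\big(G_j(-1)\big)\subset F.$$
Each $G_j$ is a quotient of a direct sum of copies of the semistable sheaves $G_0,G_0(-1),\dots,G_0(-j)$, so $\mu(G_j)\ge\mu(G_0)-j$. The ranks of the $G_j$ are non-decreasing and lie between $1$ and $r$. Hence $\rk G_j=\rk G_{j+1}$ for some $j\le r-1$. Let $G$ be the saturation of this $G_j$ in $F$. The maps $G(-1)\to F/G$ induced by the $x_l$ vanish generically, and so they vanish. Over the chart $x_i\ne0$ of $\PP^d$ the algebra $\pi_*\cO_Z$ is generated by the functions $x_l/x_i$. Thus $G$ is a $\pi_*\cO_Z$-submodule of $F$, that is, $G=\pi_*E'$ for a subsheaf $E'\subset E$. As $E'$ and $G$ have the same Hilbert polynomial, we conclude that
$$\hat\mu_{\max}(E)\ge\hat\mu(E')=\hat\mu(G)\ge\hat\mu(G_j)\ge\hat\mu_{\max}(F)-(r-1),$$
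which is the required inequality.
\end{proof}

\subsection{Proof of boundedness}

Let $S$ be a noetherian scheme and let $X$ be a projective $S$-scheme with a relatively very ample line bundle $\cO_X(1)$. Fix integers $d\ge0$, $r\ge1$, $a_1,a_2,\dots$ and a real number $\nu$. We look at pure sheaves $E$ of dimension $d$ on geometric fibers of $X\to S$ with
$$a_0(E)=r,\qquad a_1(E)=a_1,\qquad\hat\mu_{\max}(E)\le\nu.$$
Following \cite{La1} and \cite{La2}, we single out two families of such sheaves:
\begin{enumerate}
\item $\cS_{X/S}(d;r,a_1,\dots,a_d,\nu)$ consists of those with $a_i(E)\ge a_i$ for all $i\ge2$;
\item $\cS'_{X/S}(d;r,a_1,a_2,\nu)$ consists of those that satisfy $S_2$ and have $a_2(E)\ge a_2$.
\end{enumerate}
Conditions on $a_i(E)$ with $i>d$ are void, and so is the condition on $\hat\mu_{\max}$ when $d=0$. A family is \emph{bounded} if there are an $S$-scheme $T$ of finite type and a $T$-flat sheaf on $X\times_ST$ whose fibers over geometric points of $T$ include all members of the family.

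\begin{theorem}[Langer]\label{boundedness}
Both $\cS_{X/S}(d;r,a_1,\dots,a_d,\nu)$ and $\cS'_{X/S}(d;r,a_1,a_2,\nu)$ are bounded.
\end{theorem}

\begin{proof}
We claim that there are an integer $m$ and a finite set $\Pi$ of polynomials such that every member $E$ of either family is $m$-regular and has its Hilbert polynomial in $\Pi$. This is clear for $d=0$, so let $d\ge1$. Embed the geometric fiber $X_s$ that carries $E$ in a projective space by $\cO_X(1)$, and let $F$ be the sheaf on $\PP^d$ given by Lemma \ref{projection}. It has $a_i(F)=a_i(E)$ for all $i$, and
$$\mu_{\max}(F)\le\nu+r-1-\tfrac{d+1}{2}.$$
By Corollary \ref{type}, $F$ has type $\le b$ for some $b$ that depends only on the fixed numbers. So Proposition \ref{regularity} applies to $F$: we use (ii) if $E$ is in the second family and $d\ge3$, and (i) otherwise. Its bounds do not depend on the ground field, and $E$ has the same regularity and Hilbert polynomial as $F$. This proves the claim.

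If $E$ has Hilbert polynomial $P$, then $E(m)$ is globally generated and $h^0(E(m))=P(m)$. So $E$ is a quotient of $\cO_{X_s}(-m)^{\oplus P(m)}$. It is therefore a geometric fiber of the universal quotient over
$$T=\coprod_{P\in\Pi}\Quot_{X/S}\big(\cO_X(-m)^{\oplus P(m)},P\big),$$
where we keep in $\Pi$ only the polynomials that occur. By Grothendieck's theorem \cite{Gr}, the Quot scheme of a coherent sheaf with a fixed Hilbert polynomial is projective over $S$. Hence $T$ is of finite type over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n=\dim X\ge1$. Replacing $H$ by a very ample multiple does not affect slope semistability, and the Hilbert polynomial remains fixed. By \eqref{slopes}, a slope semistable sheaf $E$ has $\hat\mu_{\max}(E)=\hat\mu(E)$, and this number is determined by the Hilbert polynomial. So all our sheaves lie in one family $\cS_{X/k}(n;r,a_1,\dots,a_n,\nu)$, which is bounded by Theorem \ref{boundedness}. The last assertion follows from the Riemann--Roch theorem.
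\end{proof}

\end{document}
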